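\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\gog}{\mathfrak{g}}
\newcommand{\bog}{\mathfrak{b}}
\newcommand{\nog}{\mathfrak{n}}
\newcommand{\pog}{\mathfrak{p}}
\newcommand{\aog}{\mathfrak{a}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\XC}{\mathcal{X}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\ov}{\overline}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1}.\ }
\newcommand{\pf}{\par\smallskip\noindent{\bf Proof}.\ }

\title{Closures of coadjoint orbits associated with involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction and main statements}

The orbit method indexes the irreducible unitary representations of a simply connected nilpotent Lie group by its coadjoint orbits \cite{K}. No classification of these orbits is known even for the unitriangular group. Most of the orbits that are understood in detail are associated with involutions. These were introduced by Panov \cite{P}, who found their polarizations, dimensions and defining ideals. The orbits associated with an involution $w\in S_n$ fill out a single orbit $\Omega_w$ of the Borel group, and much of the later work concerns its closure.

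Ignatyev proved that $\Omega_v\subset\ov{\Omega}_w$ if and only if $v\leqslant w$ in the Bruhat order, first in type $A$ \cite{I1} and then in type $C$ \cite{I2}. In types $B$ and $D$ he proved the ``only if'' part for {\it basis} involutions, that is, for signed permutations with $w(i)\ne -i$ for all $i$ \cite{I3}. These papers left two conjectures.

\st{Conjecture A} {\it The closure of $\Omega_w$ is the tangent cone of the Schubert variety $X_w$ at the base point} (\cite[Conjecture 1.11]{I1}; see \cite{I2,I3} for the other classical types).

\st{Conjecture B} {\it For basis involutions of types $B$ and $D$, the relation $v\leqslant w$ implies $\Omega_v\subset\ov{\Omega}_w$} \cite{I3}.
\medskip

The closure of $\Omega_w$ is known to be a component of the tangent cone, so Conjecture A asserts that this cone is irreducible. The computations of Eliseev and Panov \cite{EP} confirm it for $n\leqslant 5$. Reducible cones are known for permutations that are not involutions \cite{FKMO}. The link between orbits and cones is used further in \cite{BIS,BI}.

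In this paper we settle both conjectures. We describe the closures by a construction that applies to every involution of every Weyl group, and we show that their inclusion order is always the Bruhat order (Theorem 1.1). This proves Conjecture B. We then show that $\ov\Omega_w$ is the only component of multiplicity one in the tangent cone (Theorem 1.2). Conjecture A itself is false. It fails in $S_{12}$, and it fails for almost all involutions in $S_n$ as $n\to\infty$ (Theorem 1.5).

Let $G$ be a connected complex reductive group, $B$ a Borel subgroup, $T\subset B$ a maximal torus and $N$ the unipotent radical of $B$. We write $\gog,\bog,\nog$ for the Lie algebras, $\Delta^+$ for the positive roots, $W$ for the Weyl group, $l$ for the length and $w_0$ for the longest element. Put $\FC=G/B$ and $o=B/B$. An invariant form identifies the $B$-module $\nog^*$ with $\gog/\bog=T_o\FC$. As a $T$-module it is the opposite nilradical $\nog_-$. Let $C_w$ be the scheme-theoretic tangent cone of $X_w=\ov{BwB}/B$ at $o$. It is a $B$-stable subscheme of $\nog^*$ of pure dimension $l(w)$.

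The Demazure product on $W$ is defined by $\ov{BxB}\cdot\ov{ByB}=\ov{B(x*y)B}$. We count the identity as an involution. The involutions of $W$ are exactly the elements $x*x^{-1}$ (see \cite{RS} or \S 2).

\st{Main definition} For $x\in W$ put
$$E_x=(\bog+\Ad_x\bog)/\bog\subset\nog^*,\qquad Z(x)=\ov{B\cdot E_x}.$$

\st{Theorem 1.1} {\it Let $G$ be arbitrary.

1) The variety $Z(x)$ depends only on the involution $w=x*x^{-1}$. We denote it by $Z_w$. It is an irreducible subvariety of $C_w$.

2) For involutions $v,w\in W$ one has $Z_v\subset Z_w$ if and only if $v\leqslant w$.}
\medskip

A subset $D\subset\Delta^+$ is strongly orthogonal if no sum or difference of two of its elements is a root. Choose root vectors $e_{\pm\beta}$ forming $\mathfrak{sl}_2$-triples, and put
$$w_D=\prod_{\beta\in D}s_\beta,\qquad f_D=\sum_{\beta\in D}e_{-\beta}\in\nog^*,\qquad \Omega_D=B\cdot f_D.$$
We call $D$ {\it full} if $\dim\Omega_D=l(w_D)$.

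Let $w$ be an involution of type $A$ or $C$, or a basis involution of type $B$ or $D$. Then $w=w_D$ for a unique set $D$ of roots $\varepsilon_i\pm\varepsilon_j$, $2\varepsilon_i$ with pairwise disjoint indices, and $\Omega_w$ is by definition $\Omega_D$. All these sets are full (Lemma 3.1).

\st{Theorem 1.2} {\it Let $w\in W$ be an involution.

1) If the scheme $C_w$ is reduced at the generic point of an irreducible component, then this component is $Z_w$.

2) If $w=w_D$ and $D$ is full, then $Z_w=\ov\Omega_D$, and $C_w$ is smooth at all points of $\Omega_D$. Thus $\ov\Omega_D$ is the only component of $C_w$ of multiplicity one.}

\st{Corollary 1.3} {\it For full sets $D,D'$ in any root system, $\Omega_D\subset\ov\Omega_{D'}$ if and only if $w_D\leqslant w_{D'}$. In particular, Conjecture B is true.}

\st{Corollary 1.4} {\it Let $D$ be full and $w=w_D$. Then $C_w=\ov\Omega_D$ as sets if and only if $C_w$ is generically reduced.}

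\st{Theorem 1.5} {\it Let $G=\GL_n$.

1) The cone $C_w$ is reducible for
$$w=(1,10)(2,6)(3,12)(4,8)(5,9)(7,11)\in S_{12}.$$

2) Let $w\in S_n$ be an involution. Suppose that, for some $j\geqslant0$, the numbers $w(j+1),\dots,w(j+8)$ all exceed $j+8$ and are in the same relative order as $6,2,8,4,5,1,7,3$. Then $C_w$ is reducible.

3) The proportion of involutions $w\in S_n$ with $C_w=\ov\Omega_w$ as sets tends to $0$ as $n\to\infty$.}
\medskip

Passing from a standard Levi subgroup to the ambient group changes neither $C_w$ nor $\Omega_w$. So we obtain

\st{Corollary 1.6} {\it Conjecture A is false in types $A_{n-1}$, $B_n$, $C_n$ and $D_n$ for every $n\geqslant12$.}

\st{Remark 1} The space $E_x$ is the annihilator of $\nog\cap\Ad_x\nog$. In Steinberg's interpretation of the Robinson--Schensted correspondence \cite{St} one takes the $B$-saturation of this subalgebra in $\nog$. Theorem 1.1 is a coadjoint counterpart, in which the map $x\mapsto x*x^{-1}$ takes the place of a tableau. The shortest elements in the fibres of this map are the atoms of \cite{HMP}.

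\st{Remark 2} We do not know the least $n$ for which Conjecture A fails in $S_n$. It lies between $6$ and $12$.

\st{Example 1} Let $G=\GL_4$, identify $\nog^*$ with the strictly lower triangular matrices $(y_{ij})$, and take $x=s_2s_1s_3$. Then $x*x^{-1}=(1,3)(2,4)$, and $E_x$ is the coordinate subspace with coordinates $y_{31},y_{32},y_{42}$. The variety $Z(x)$ is given by $y_{41}=0$ and $y_{43}y_{31}+y_{42}y_{21}=0$.

\st{Example 2} A component of multiplicity one need not exist. In type $D_4$ let $w=w_0s_2$, where $s_2$ corresponds to the central node, and let $\theta$ be the highest root. Then $X_w$ is the zero divisor of $(\Ad_ge_\theta,e_\theta)$. For $g=\exp y$, $y\in\nog_-$, the lowest form of this function is a multiple of $y_\theta^2$. So $C_w$ is a double hyperplane, and $w$ is not of the form $w_D$ with $D$ full. Theorem 1.1 still applies to $w$.
\medskip

Theorems 1.1, 1.2 and 1.5 are proved in \S2, \S3 and \S4 respectively. The first two proofs rest on comparing a formal arc $p(t)$ in $\FC$ with the arc $p(-t)$. The inductions along simple reflections follow the pattern of Richardson and Springer \cite{RS}. The extra components in \S4 are swept out by limits of secant lines, as in the theory of tangent star cones \cite{SUV}.

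\section{The varieties $Z_w$ and the Bruhat order}

Fix a simple reflection $s$. Each double coset $\{1,s\}\,x\,\{1,s\}$ has a least element $x^-$ and a greatest element $x^+=s*x*s$. The maps $x\mapsto x^\pm$ preserve the Bruhat order (apply \cite[\S 2.5]{BB} on each side). If $w$ is an involution, then so are $w^\pm$. Moreover, $w=w^-$ when $ws>w$, and $w=w^+$ when $ws<w$. In the second case $w=s*w^-*s$ with $l(w^-)<l(w)$. By induction, every involution has the form $x*x^{-1}$.

We write $\pos(gB,hB)=x$ if $g^{-1}h\in BxB$. This makes sense for points over any field $L\supset\Cb$. The group $G(L)$ is transitive on the pairs with a given position, and
$$\pos(p,r)\leqslant\pos(p,q)*\pos(q,r).$$
For $q\in\FC$ let $\bog_q$ be the Lie algebra of its stabilizer.

\st{Lemma 2.1} {\it If $y\leqslant x$, then $Z(y)\subset Z(x)$.}
\pf The pairs $(q,\xi)$ with $q\in X_x$ and $\xi\in\bog_q$ form a vector bundle over the irreducible variety $X_x$. The map $(q,\xi)\mapsto\xi\bmod\bog$ sends the part over the open cell onto $B\cdot E_x$. Hence it sends the whole bundle into $Z(x)$. The part over the cell of $y$ has image $B\cdot E_y$. $\Box$
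\medskip

Put $L=\Cb((t))$ and $K=\Cb((t^2))$. A bar over an $L$-point denotes the conjugation $t\mapsto-t$.

\st{Lemma 2.2} {\it Let $p\in\FC(L)$ and $\pos(p,\bar p)\leqslant x*x^{-1}$. Then there exists $q\in\FC(K)$ with $\pos(p,q)\leqslant x$.}
\pf We use induction on $l(x)$. If $x=1$, then $p=\bar p$, and we take $q=p$.

Let $x=sx'$ with $s=s_\alpha$ simple and $l(x')<l(x)$. Put $w'=x'*x'^{-1}$, so that $x*x^{-1}=(w')^+$. Conjugation preserves positions, so $\pos(p,\bar p)$ is an involution. Hence $u=\pos(p,\bar p)^-$ is an involution, and $u\leqslant (w')^-\leqslant w'$.

Let $P\supset B$ be the minimal parabolic subgroup of $\alpha$. Let $\ell$ be the set of $L$-points of the fibre of $\FC\to G/P$ through $p$. It suffices to find $p'\in\ell$ with $\pos(p',\bar p')=u$. Indeed, induction then gives $q\in\FC(K)$ with $\pos(p',q)\leqslant x'$, and so $\pos(p,q)\leqslant s*x'=x$.

Consider the nonempty set
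$$\Gamma=\{(a,b)\in\ell\times\bar\ell:\ \pos(a,b)=u\}.$$
It is stable under $(a,b)\mapsto(\bar b,\bar a)$, and we need a fixed point of this map.

To describe $\Gamma$, translate one of its pairs to $(B,uB)$ by an element of $G(L)$. The two lines become $P/B$ and $uP/B$. An element of $G(L)$ that takes one pair of $\Gamma$ to another preserves both lines. So $\Gamma$ becomes the orbit of $(B,uB)$ under the $L$-points of the connected group $Q=P\cap uPu^{-1}$. The roots of $Q$ are
$$(\Delta^+\cup\{-\alpha\})\cap u(\Delta^+\cup\{-\alpha\}),$$
and $u\alpha>0$. If $u\alpha\ne\alpha$, this set is $\Delta^+\cap u\Delta^+$. Then $Q=B\cap uBu^{-1}$, the set $\Gamma$ is a single point, and we are done.

If $u\alpha=\alpha$, then $Q$ acts on both lines through the Levi subgroup of $P$. Hence $\Gamma$ is the graph of a projective isomorphism $\varphi:\ell\to\bar\ell$. The map $a\mapsto\ov{\varphi(a)}$ is an involution of $\ell$. In homogeneous coordinates it has the form $z\mapsto A\bar z$, where $A\in\GL_2(L)$ and $A\bar A$ is a scalar $c$. We have $\bar c=\bar AA=c$, so $c\in K^*$.

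Every element of $K^*$ is a norm from $L$, because $t\bar t=-t^2$ and the units of $\Cb[[t^2]]$ are squares. After rescaling $A$ we may therefore assume that $A\bar A=1$. For $z\ne0$ the vectors $z+A\bar z$ and $t(z-A\bar z)$ are fixed by $z\mapsto A\bar z$, and at least one of them is nonzero. It gives the required point $p'$. $\Box$
\medskip

For an involution $w$, let $R_w\subset T_o\FC=\nog^*$ be the set of velocity vectors $\dot p(0)$ of all arcs $p\in\FC(\Cb[[t]])$ such that
$$p(0)=o,\qquad \pos(p,\bar p)\leqslant w.$$
This set is $B$-stable.

\st{Proposition 2.3} {\it If $w=x*x^{-1}$, then $B\cdot E_x\subset R_w\subset Z(x)$.}
\pf Let $\xi\in\Ad_x\bog$ and $p=\exp(t\xi)o$. The position of $(p,\bar p)$ is determined by the element $\exp(-2t\xi)\in xB(L)x^{-1}$, so it is at most $x*x^{-1}$. This proves the first inclusion.

Now let $p$ be an arc as in the definition of $R_w$, and take $q$ from Lemma 2.2. Since $\FC$ is projective, $q\in\FC(\Cb[[t^2]])$. Write $q=gq_0$, where $q_0\in\FC(\Cb)$, $g\in G(\Cb[[t^2]])$ and $g(0)=1$. Since $g\equiv1\bmod t^2$, the arc $r=g^{-1}p$ has the same origin and velocity at $t=0$ as $p$. Also $y=\pos(r,q_0)\leqslant x$.

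Thus $r$ is an $L$-point of the variety $O=\{a\in\FC:\pos(a,q_0)=y\}$, and $dr/dt$ is an $L$-point of its tangent bundle $TO$. The variety $O$ is an orbit of the stabilizer of $q_0$. So its tangent vectors have the form $\xi\cdot a$ with $\xi\in\bog_{q_0}$. Moving $a$ to $o$ and using Lemma 2.1, we get
$$TO\subset G\times^BZ(y)\subset G\times^BZ(x)\subset T\FC.$$
The subset $G\times^BZ(x)$ is closed, and $dr/dt$ is a $\Cb[[t]]$-point of $T\FC$. Hence its value at $t=0$ lies in $Z(x)$. $\Box$

\st{Proof of Theorem 1.1, part 1)} By Proposition 2.3, $Z(x)=\ov R_w$. This variety is irreducible by its definition. For $\xi\in\Ad_x\bog$ the arc $\exp(t\xi)o$ lies in $X_w$. The velocity at $t=0$ of an arc in $X_w$ issuing from $o$ belongs to $C_w$. So $E_x\subset C_w$, and hence $Z(x)\subset C_w$. $\Box$
\medskip

Let $s=s_\alpha$ and $P$ be as above, and let $\pi:\gog/\bog\to\gog/\pog$ be the projection. For $Z\subset\nog^*$ put
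$$\Lambda_s(Z)=\pi^{-1}\big(\,\ov{P\cdot\pi(Z)}\,\big).$$
This operation preserves inclusions.

\st{Lemma 2.4} {\it For every involution $w$ one has $\Lambda_s(Z_w)=Z_{w^+}$.}
\pf Let $w=x*x^{-1}$ and $y=s*x$, so that $w^+=y*y^{-1}$. Since $y\in\{x,sx\}$, we have $P\cdot\pi(E_x)=P\cdot\pi(E_y)$.

Since $y^{-1}\alpha<0$, the algebra $\Ad_y\bog$ contains $e_{-\alpha}$. Therefore $E_y=\pi^{-1}(\pi(E_y))$, and $\pi(E_y)$ is stable under the root subgroup $U_{-\alpha}$. The set $BU_{-\alpha}$ is dense in $P$. Hence
$$\ov{P\cdot\pi(Z(x))}=\ov{P\cdot\pi(E_y)}=\ov{B\cdot\pi(E_y)}.$$
The map $\pi$ is open, so $\pi^{-1}$ commutes with closure. This gives $\Lambda_s(Z(x))=Z(y)$. $\Box$

\st{Proof of Theorem 1.1, part 2)} If $v\leqslant w$, then $R_v\subset R_w$, and so $Z_v\subset Z_w$.

Suppose that $Z_v\subset Z_w$. We use descending induction on $l(v)$. If $v=w_0$, then $Z_v=Z(w_0)=\nog^*$. Since $\dim Z_w\leqslant l(w)$, this forces $w=w_0$.

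Otherwise choose $s$ with $vs>v$. Then $v=v^-$ and $l(v^+)>l(v)$. By Lemma 2.4, $Z_{v^+}\subset Z_{w^+}$, so $v^+\leqslant w^+$ by induction. Passing to the least elements of the double cosets, we get $v=v^-\leqslant w^-\leqslant w$. $\Box$

\section{The component of multiplicity one}

Let $D$ be strongly orthogonal and $w=w_D$. The $\mathfrak{sl}_2$-subalgebras of the roots of $D$ commute. So $e=\sum e_\beta$, $h=\sum\beta^\vee$ and $f=f_D$ form an $\mathfrak{sl}_2$-triple, whose Weyl element $\dot w$ represents $w$. A computation in $\mathrm{SL}_2$ gives
\begin{equation}\label{cell}
\exp(tf)\in\Big(\prod_{\beta\in D}U_\beta\Big)\,\dot w\,B\qquad(t\ne0).
\end{equation}

For the classical types the next lemma is known \cite{P,I1,I2,I3}. We give a proof that does not depend on the type.

\st{Lemma 3.1} {\it If $|\gamma(h)|\leqslant2$ for all roots $\gamma$, then $D$ is full.}
\medskip

For the sets $D$ that define $\Omega_w$ in the classical types, all coordinates of $h$ are $0$ or $\pm1$, so the hypothesis holds.
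\pf We write $e,f,\dot w$ also for the corresponding operators on $\gog$. We must show that $\bog+f\bog$ and $\bog+\dot w\bog$ have the same dimension.

Grade $\gog$ by the eigenvalues $-2,\dots,2$ of $h$. The subspace $\bog$ is graded and $e$-stable. For $m=1,2$ the operator $\dot w$ is a nonzero multiple of $f^m$ on $\gog_m$ and of $e^m$ on $\gog_{-m}$. On $\gog_0$ it equals $1-fe$. Hence the two sums have the same components $\bog_2$, $\bog_1$ and $\bog_{-1}+f\bog_1$ in degrees $2$, $1$ and $-1$.

Put $M=f\gog_2\subset\gog_0$. The operator $fe/2$ projects $\gog_0$ onto $M$, and $f$ maps $M$ isomorphically onto $\gog_{-2}$. Consider the subspaces
$$M_1=\bog_0\cap M\ \subset\ M_2=fe\,\bog_0\ \subset\ M_3=f\bog_2,$$
of dimensions $m_1,m_2,m_3$. We have $\bog_{-2}\subset fM_1$ and $f\bog_0=fM_2$.

In degrees $0$ and $-2$, the components of $\bog+f\bog$ are $\bog_0+M_3$ and $fM_2$. Those of $\bog+\dot w\bog$ are $\bog_0+M_2$ and $fM_3$. In both cases the total dimension is $\dim\bog_0-m_1+m_2+m_3$. $\Box$
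\medskip

We shall use the deformation to the normal cone \cite[Chapter 5]{F}. It is a smooth variety $\mathcal D$ over $\Ab^1$, with fibre $\FC$ over each $t\ne0$ and fibre $\nog^*$ over $t=0$. Since $B$ fixes $o$, it acts on $\mathcal D$ fibrewise. The closure $\XC_w$ of $X_w\times(\Ab^1\setminus0)$ in $\mathcal D$ is $B$-stable and flat over $\Ab^1$. Its fibre over $0$ is $C_w$.

The variety $\mathcal D$ has an open chart $\nog_-\times\Ab^1$, in which a point $(y,t)$ with $t\neq0$ corresponds to $(\exp(ty)o,t)$. Let $\mathcal I_w\subset\Cb[\nog_-]$ be the ideal of the set $\{y:\exp y\in\ov{BwB}\}$. In the chart, $\XC_w$ is defined by the polynomials
$$\tilde F(y,t)=t^{-d}F(ty),$$
where $0\ne F\in\mathcal I_w$ and $d$ is the lowest degree of a term of $F$.

\st{Proposition 3.2} {\it If $w$ is an involution, then every smooth point of the scheme $C_w$ lies in $Z_w$.}
\pf The set $\ov{BwB}$ is stable under inversion. Hence $\mathcal I_w$ is stable under $y\mapsto-y$, and it suffices to use even and odd polynomials $F$. For these, $\tilde F$ is a polynomial in $y$ and $t^2$. So in the chart $\XC_w$ is obtained by base change from a scheme $\mathcal Y$ over $\Cb[t^2]$. This scheme is flat, because its coordinate ring embeds in that of the chart of $\XC_w$. Its special fibre is $C_w$.

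Let $y_0$ be a smooth point of $C_w$. Then $\mathcal Y$ is smooth over $\Cb[t^2]$ at $y_0$. By Hensel's lemma there is $y\in\nog_-(\Cb[[t^2]])$ with $y(0)=y_0$ and $\exp(ty)\in\ov{BwB}$.

The arc $p=\exp(ty/2)o$ has $\bar p=\exp(-ty/2)o$. Hence $\pos(\bar p,p)\leqslant w$, and $y_0/2\in R_w$. Since $Z_w=\ov R_w$ is a cone, $y_0\in Z_w$. $\Box$

\st{Proposition 3.3} {\it If $D$ is full and $w=w_D$, then $C_w$ is smooth at $f=f_D$.}
\pf Let $2\rho^\vee$ be the sum of the positive coroots. Consider the cocharacter $\lambda=-2\rho^\vee-w(2\rho^\vee)$. It centralizes $U_{\pm\beta}$ for $\beta\in D$, since $w\beta=-\beta$. In particular it fixes $f$. Choose a $\lambda$-stable complement $S$ to $\bog\cdot f$ in $\nog^*=\nog_-$. Since $D$ is full, $\dim S=\dim\FC-l(w)$.

The map
$$\mu:B\times S\times\Ab^1\to\mathcal D,\qquad(b,z,t)\mapsto b\cdot(f+z,t),$$
is smooth at $(1,0,0)$. So it is smooth at $(1,0,t)$ for all $t$ in a neighbourhood $U$ of $0$.

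Let $t\in U\setminus0$. By (\ref{cell}), the point $p_t=\exp(tf)o$ lies in the open cell $Bp_t$ of $X_w$. Smoothness of $\mu$ and a count of dimensions show that the slice $\exp(t(f+S))o$ meets this cell transversally at $p_t$, with complementary dimension. Therefore $S\cong T_{p_t}\FC/T_{p_t}X_w$ as a $\lambda$-module.

By (\ref{cell}), $p_t$ is the translate of $wo$ by an element of $B$ that centralizes $\lambda$. So $S\cong\gog/(\bog+\Ad_w\bog)$ as a $\lambda$-module. The $T$-weights of the latter space are the roots $-\gamma$ with $\gamma>0$ and $w\gamma>0$. For them,
$$\langle-\gamma,\lambda\rangle=2\,\mathrm{ht}(\gamma)+2\,\mathrm{ht}(w\gamma)>0.$$
Thus $\lambda$ contracts $S$ to $0$.

Let $\Sigma\subset S\times U$ be the closed subscheme defined by the condition $(f+z,t)\in\XC_w$. It contains the section $\{0\}\times U$. For $t\ne0$ the fibre $\Sigma_t$ is $\lambda$-stable, and by transversality $0$ is an isolated reduced point of it. Since $\lambda$ contracts $S$, the fibre $\Sigma_t$ is just this reduced point. By Nakayama's lemma, the ideal of the section in $\mathcal O_\Sigma$ vanishes over $U\setminus0$. Hence it is killed by a power of $t$.

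On the other hand, $\mu^{-1}(\XC_w)=B\times\Sigma$ over $U$. The map $\mu$ is smooth at $(1,0,0)$ and $\XC_w$ is flat over $\Ab^1$. So $\Sigma$ is flat over $U$ at $(0,0)$, and it coincides with the section near this point.

Setting $t=0$, we see that near $(1,0)$ the preimage of $C_w$ under the map $B\times S\to\nog^*$ is the smooth scheme $B\times\{0\}$. This map is smooth at $(1,0)$. Hence $C_w$ is smooth at $f$. $\Box$

\st{Proof of Theorem 1.2} 1) If $C_w$ is reduced at the generic point of a component, then smooth points of $C_w$ are dense in that component. By Proposition 3.2 the component lies in the irreducible variety $Z_w\subset C_w$. So it equals $Z_w$.

2) By (\ref{cell}), the arc $\exp(tf_D)o$ shows that $f_D\in R_w$. Hence $\Omega_D\subset Z_w$. Since $Z_w$ is irreducible and $\dim Z_w\leqslant l(w)=\dim\Omega_D$, we get $Z_w=\ov\Omega_D$. Smoothness along $\Omega_D$ follows from Proposition 3.3. $\Box$
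\medskip

Corollaries 1.3 and 1.4 are immediate from Theorems 1.1 and 1.2.

\section{Reducible tangent cones}

In this section $G=\GL_n$ and $B$ is upper triangular. The space $\nog^*$ consists of the strictly lower triangular matrices, and $b\cdot y$ is the strictly lower triangular part of $byb^{-1}$. The permutation matrix $\dot w$ has units in the positions $(w(j),j)$. For an involution $w$ we have $\Omega_w=B\cdot f_w$, where $f_w$ is the strictly lower triangular part of $\dot w$.

Let $r_{ij}(g)$ be the rank of the submatrix of $g$ in the rows $\geqslant i$ and the columns $\leqslant j$. An invertible matrix $g$ lies in $\ov{BwB}$ if and only if $r_{ij}(g)\leqslant r_{ij}(\dot w)$ for all $i,j$. For $i>j$ the function $r_{ij}$ is $B$-invariant on $\nog^*$.

\st{Lemma 4.1} {\it Let $w,w'$ be involutions, and let $\aog\subset\nog^*$ be a linear subspace such that

a) $f_{w'}+\aog\subset C_w$;

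b) $\dim\aog=l(w)-l(w')$ and $\aog\cap(\bog\cdot f_{w'})=0$;

c) for some $i>j$ one has $r_{ij}(y)<r_{ij}(f_w)$ for all $y\in f_{w'}+\aog$.

\noindent Then the closure of $B\cdot(f_{w'}+\aog)$ is a component of $C_w$ different from $\ov\Omega_w$.}
\pf This closure is irreducible and lies in $C_w$ by a). By b) and Lemma 3.1, the map $(b,z)\mapsto b\cdot(f_{w'}+z)$ has differential of rank $l(w)$ at $(1,0)$. So the closure is a component of $C_w$. By c) it does not contain $f_w$. $\Box$
\medskip

Let $V$ be the $16$-dimensional space of $8\times8$ matrices
$$z(X,Y)=\begin{pmatrix}0&0&0\\X&0&0\\0&Y&0\end{pmatrix}$$
with diagonal blocks of sizes $2,4,2$. Split $X$ and $Y$ into $2\times2$ blocks, $X=\binom{X_1}{X_2}$ and $Y=(Y_1\ Y_2)$. Define a cone in $V$ by
$$\KC=\{z(X,Y):\ \rk X\leqslant1,\ \ \rk Y\leqslant1,\ \ Y_1X_1=Y_2X_2=0\}.$$
We fix two permutations in $S_8$, written in one-line notation:
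$$u=21654387,\qquad v=62845173.$$
Their lengths are $8$ and $16$. The point of the next lemma is that $\KC$, which has dimension $8$, has a secant variety of the largest possible dimension.

\st{Lemma 4.2} {\it 1) If $z\in\KC$, then $(1+z)\dot u\in\ov{BvB}$.

2) The set $\KC+\KC$ is dense in $V$.}
\pf 1) Every point of $\KC$ can be written as $X=b\,(a_1,a_2)$, $Y=d\,(c_3,\dots,c_6)$. Here $b=b_3e_3+\dots+b_6e_6$ and $d=d_7e_7+d_8e_8$ are columns, and
$$c_3b_3+c_4b_4=c_5b_5+c_6b_6=0.$$
The variety of these parameters is irreducible, so we may assume that all of them are nonzero. The columns of $(1+z)\dot u$ are
$$e_2+a_2b,\ \ e_1+a_1b,\ \ e_6+c_6d,\ \ e_5+c_5d,\ \ e_4+c_4d,\ \ e_3+c_3d,\ \ e_8,\ \ e_7.$$
Columns $3$ and $4$ give the vector $c_6e_5-c_5e_6$, which is proportional to $b_5e_5+b_6e_6$. In the same way, columns $5$ and $6$ give $b_3e_3+b_4e_4$. It follows that the span of the first $j$ columns contains the $j$th vector of the list
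$$e_2+a_2b,\quad a_2e_1-a_1e_2,\quad e_6+c_6d,\quad e_2+a_2(b_3e_3+b_4e_4),$$
$$c_5e_4-c_4e_5,\quad e_1,\quad e_6+c_6d_7e_7,\quad e_3.$$
The last nonzero coordinates of these vectors have the numbers $6,2,8,4,5,1,7,3$. Hence $(1+z)\dot u\in BvB$.

2) For a general point of $V$, the matrix $A=Y_1X_1$ is invertible and $A^{-1}Y_2X_2$ has distinct eigenvalues. Let $\pi_1,\pi_2$ be its spectral projections. Then
$$z(X,Y)=z(X\pi_1,\,A\pi_2A^{-1}Y)+z(X\pi_2,\,A\pi_1A^{-1}Y).$$
The projections have rank one, and $\pi_iA^{-1}Y_kX_k\pi_j=0$ for $i\ne j$ and $k=1,2$. So both summands lie in $\KC$. $\Box$

\st{Proof of Theorem 1.5, part 1)} In one-line notation,
$$w=10,\,6,\,12,\,8,\,9,\,2,\,11,\,4,\,5,\,1,\,7,\,3,$$
and $l(w)=46$. Put $w'=(3,10)(4,9)(5,8)(6,7)$, so that $l(w')=28$.

Let $\omega_k$ be the antidiagonal permutation matrix of size $k$. The lower left $6\times6$ corner of $(1+z(X,Y))\dot u$ is
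$$M(X,Y)=\begin{pmatrix}X\omega_2&\omega_4\\0&Y\omega_4\end{pmatrix}.$$

{\bf Step 1}. We claim that $g\in\GL_{12}$ lies in $\ov{BwB}$ if the lower left $6\times6$ corners of both $g$ and $g^{-1}$ are scalar multiples of matrices $M(X,Y)$ with $z(X,Y)\in\KC$.

Let $F_k$ be the span of $e_1,\dots,e_k$. Expressing both ranks through $\dim(gF_j\cap F_{i-1})$, we get
$$r_{ij}(g)=r_{j+1,i-1}(g^{-1})+j-i+1.$$
The same identity holds for $\dot w=\dot w^{-1}$. So it suffices to check the inequalities $r_{ij}\leqslant r_{ij}(\dot w)$ with $i>j$, for both $g$ and $g^{-1}$.

If $j<i\leqslant6$, then $r_{ij}(\dot w)=j$. If $7\leqslant j<i$, then $r_{ij}(\dot w)=13-i$. In these two cases there is nothing to check. The remaining inequalities involve only the $6\times6$ corner. This corner is the same for $\dot w$ and for $\dot v$, so the claim follows from Lemma 4.2(1).

{\bf Step 2}. Take $z(X,Y)$ and $z(X',Y')$ in $\KC$. Define $6\times6$ matrices
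$$a=\begin{pmatrix}1_2&0\\\omega_4(X-X')\omega_2&1_4\end{pmatrix},\qquad d=\begin{pmatrix}1_4&0\\Y-Y'&1_2\end{pmatrix}.$$
Since $YX=Y'X'=0$, block multiplication gives $d\,M(X',Y')\,a=M(X,Y)$.

Let $a_0=1+\alpha E_{21}$ and $d_0=1+\delta E_{65}$, where the $E_{ij}$ are matrix units. Put
$$g=\begin{pmatrix}a_0a&0\\tM(X,Y)&dd_0\end{pmatrix}.$$
The corner of $g^{-1}$ is $-t\,d_0^{-1}M(X',Y')a_0^{-1}$. This equals $-tM(X'',Y'')$, where $X''$ is obtained from $X'$ by a column operation and $Y''$ from $Y'$ by a row operation. So $z(X'',Y'')\in\KC$, and $g\in\ov{BwB}$ by Step 1.

Now replace $(X,Y)$, $(X',Y')$, $\alpha$, $\delta$ by $t(X,Y)$, $-t(X',Y')$, $t\alpha$, $t\delta$. We obtain an arc of lower unitriangular matrices in $\ov{BwB}$ with $g(0)=1$. Its velocity at $t=0$ is the sum of $f_{w'}$ and the following entries:
\begin{itemize}
\item $\omega_4(X+X')\omega_2$ in the rows $3,\dots,6$ and the columns $1,2$;
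\item $Y+Y'$ in the rows $11,12$ and the columns $7,\dots,10$;
\item $\alpha$ in the position $(2,1)$ and $\delta$ in the position $(12,11)$.
\end{itemize}
Let $\aog$ be the coordinate subspace of these $18$ positions. The cone $C_w$ is closed, so Lemma 4.2(2) gives $f_{w'}+\aog\subset C_w$.

{\bf Step 3}. We have $\dim\aog=18=l(w)-l(w')$. For $\xi\in\bog$, the columns $1,2$ and the rows $11,12$ of $[\xi,f_{w'}]$ are zero. So $\aog\cap(\bog\cdot f_{w'})=0$. Finally, $r_{7,2}=0$ on $f_{w'}+\aog$, while $r_{7,2}(f_w)=1$. Lemma 4.1 applies. $\Box$

\st{Proof of Theorem 1.5, part 2)} Put $J=\{j+1,\dots,j+8\}$ and $I=w(J)=\{i_1<\dots<i_8\}$. Then $i_1>j+8$ and $w(j+c)=i_{v(c)}$. Let $w'$ be the involution that agrees with $w$ outside $J\cup I$ and satisfies $w'(j+c)=i_{u(c)}$.

Since $J$ is an interval, the numbers of inversions of $w$ and $w'$ differ only in the pairs of positions inside $J$ and the pairs inside $I$. Hence $l(w)-l(w')=2(l(v)-l(u))=16$.

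Let $w_1$ and $w_2$ be the restrictions of $w$ to $J\cup I$ and to its complement. For $R,Q\in\GL_8$ we have
$$\begin{pmatrix}1&0\\R&Q\end{pmatrix}=\begin{pmatrix}1&R^{-1}\\0&1\end{pmatrix}\begin{pmatrix}0&-R^{-1}Q\\R&0\end{pmatrix}\begin{pmatrix}1&R^{-1}Q\\0&1\end{pmatrix}.$$
So this matrix lies in $\ov{Bw_1B}\subset\GL_{16}$ whenever $R$ and $Q^{-1}R$ lie in $\ov{BvB}$. By Lemma 4.2(1), this is the case for
$$R=t(1+tz_1)\dot u,\qquad Q=(1+tz_1)(1-tz_2)^{-1},$$
where $z_1,z_2\in\KC$ and $t\ne0$.

Place this matrix in the rows and columns $J\cup I$, and place $1+tf_{w_2}$ in the remaining rows and columns. The result is an arc of lower unitriangular matrices in $\ov{BwB}$ issuing from $1$. Its velocity at $t=0$ is $f_{w'}+z_1+z_2$, with $z_1+z_2$ placed in $I\times I$. Let $\aog$ be the copy of $V$ in $I\times I$. Condition a) of Lemma 4.1 follows from Lemma 4.2(2).

Each position of $\aog$ has the form $(i',i)$, where $i=w'(k)$, $i'=w'(k')$, $k,k'\in J$ and $k<k'<i<i'$. For $\xi\in\bog$ we have
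$$[\xi,f_{w'}]_{i'i}=-\xi_{k'i},\qquad[\xi,f_{w'}]_{k'k}=\xi_{k'i}.$$
So the functions $y_{i'i}+y_{k'k}$ vanish on $\bog\cdot f_{w'}$. They restrict to a system of coordinates on $\aog$. This proves b).

For c), take the rows $\geqslant i_3$ and the columns $\leqslant j+1$. This corner does not meet $I\times I$. It contains the unit $(i_6,j+1)$ of $f_w$, but not the unit $(i_2,j+1)$ of $f_{w'}$. In the first $j$ columns the two matrices agree. Hence the rank of this corner is smaller on $f_{w'}+\aog$ than at $f_w$. $\Box$

\st{Proof of Theorem 1.5, part 3)} Choose an involution $w\in S_n$ uniformly at random, and fix $m$. If $\tau_n$ is the number of involutions in $S_n$, then $w(a)=a$ with probability $\tau_{n-1}/\tau_n\sim n^{-1/2}$ \cite{CHM}. For $b\ne a$, the probability that $w(a)=b$ is at most $1/(n-1)$ by symmetry. So, with probability tending to $1$, all of $w(1),\dots,w(8m)$ exceed $8m$.

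This event is invariant under conjugation by $S_{8m}$. On it, conjugation permutes the sequence $w(1),\dots,w(8m)$ in all possible ways. Hence, given the event, the relative orders in the $m$ consecutive blocks of length $8$ are independent and uniformly distributed. By part 2), the probability that $C_w$ is irreducible is at most
$$(1-1/8!)^m+o(1)\qquad(n\to\infty).$$
Since $m$ is arbitrary, this probability tends to $0$. $\Box$

\end{document}
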